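\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=23mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\wD}{\widetilde\Delta}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\vol}{\operatorname{vol}}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

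\title{Generalized Hypercomplex Structures of Intermediate Type\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe generalized hypercomplex structures near an arbitrary point, in every dimension and for every twist. They are real analytic. An even structure is locally a holomorphic Poisson deformation of a hypercomplex manifold, even where its type changes, and an odd structure becomes one after multiplication by a flat $\RR^4$. Structures of constant type are classified locally by a transverse web and are T-dual to hypercomplex manifolds. This answers the local form of the intermediate-type problem of Fino and Grantcharov. We also prove a rigidity theorem: in dimension at least twelve, a closed manifold of constant type one with taut canonical foliation is flat. In dimension eight the rational maps of degree two give one further local model, which has a closed quotient.
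\end{abstract}

\section{Introduction}
Hypercomplex manifolds and holomorphic symplectic manifolds are the two classical sources of generalized hypercomplex structures \cite{Stienon,FG}. We show that locally the general structure is also built from a hypercomplex manifold, by Poisson deformation or by T-duality.

Let $M$ be a connected manifold of dimension $4n$ with a closed three-form $H$. A \emph{generalized hypercomplex structure} is an orthogonal quaternionic triple $(\cJ_1,\cJ_2,\cJ_3)$ on $TM\oplus T^*M$ such that each $\cJ_a=\sum a_i\cJ_i$, $a\in S^2$, is integrable for the $H$-twisted Courant bracket. If $L_a$ is the $+\ii$ eigenbundle, the \emph{type} of $\cJ_a$ at $x$ is $\dim_\CC(L_a\cap T^*_\CC M)_x\in\{0,\dots,2n\}$. Its parity does not depend on $(x,a)$ \cite{Gualtieri}, so a structure is \emph{even} or \emph{odd}. It has \emph{pure type $k$} if the type is $k$ for all $(x,a)$. Triples are ordered, and an equivalence is a diffeomorphism together with a real $B$-field matching the twists. In particular the twist can be removed locally. A structure is \emph{flat} if it is locally equivalent to an untwisted one with constant coefficients.

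The twistor space $M\times S^2$ has type one more than that of $\cJ_a$. Fino and Grantcharov treat its extreme values and ask for a description of the structures with twistor type between $2$ and $2n$ \cite[Section~4]{FG}. Ren \cite{Ren} answers this for $n=1$ and $H=0$. The local invariant there is a Gauduchon--Tod coframe, and the closed examples are flat or are quotients of a Berger sphere times a line. Higher dimensions are left open in \cite{Ren}. There the transverse geometry can have any corank, and the intermediate types include both parities and can jump.

Several earlier ideas enter our solution. Pantilie \cite{Pantilie1} studied the pointwise problem through sheaves on the sphere. Examples of the triangular shape \eqref{eq:normal} below come from the hyper-Poisson structures of Hong and Sti\'enon \cite[Section~4.3]{HS}. Theorem~\ref{thm:A} is the quaternionic counterpart of Bailey's theorem on a single generalized complex structure \cite{Bailey,BG}. It does not follow from that theorem, since one $B$-field must now serve the whole sphere. Its proof uses Malgrange's gauge-fixing method \cite{Malgrange} and the symbol of Salamon's complex \cite{Salamon}. The webs of Theorem~\ref{thm:B} were studied by Bielawski \cite{Bielawski}, who constructed hypercomplex manifolds fibred over the isotypic ones, and by Marchiafava and Pantilie \cite{MP,Pantilie2}. Theorem~\ref{thm:B} parallels the reconstruction of a bihamiltonian structure from its Veronese web \cite{GZ,Turiel}. Closed three-dimensional webs go back to Gauduchon and Tod \cite{GT}.

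\begin{maintheorem}\label{thm:A}
Let $x$ be any point of a generalized hypercomplex manifold.
\begin{enumerate}[label=(\roman*),nosep]
\item Near $x$ the structure is equivalent to an untwisted real analytic one.
\item If the structure is even, then near $x$ it is equivalent to
\begin{equation}\label{eq:normal}
 \cJ_a=e^\pi\begin{pmatrix}I_a&0\\0&-I_a^*\end{pmatrix}e^{-\pi},
 \qquad e^\pi(X+\xi)=X+\pi^\sharp\xi+\xi .
\end{equation}
Here $(I_1,I_2,I_3)$ is a hypercomplex structure, and $\pi$ is a real bivector whose $(2,0)$-part for $I_a$ is a holomorphic Poisson structure for every $a\in S^2$. Conversely, each such pair defines an even structure, and the type of $\cJ_a$ is the complex corank of that $(2,0)$-part.
\item If the structure is odd, then (ii) applies to its product with a constant structure of pure type one on $\RR^4$.
\end{enumerate}
\end{maintheorem}

In twistor language, the data in (ii) are the twistor space $Z\to\PP$ of a hypercomplex manifold and a real holomorphic Poisson structure tangent to its fibres.

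For pure type we obtain a complete invariant. Identify $S^2$ with $\PP$ and write $\sigma\zeta=-1/\bar\zeta$ for the antipodal map. A \emph{web of type $k$} on a manifold $N^{2n+k}$ is a family of involutive subbundles $\Delta_\zeta\subset T_\CC N$ of corank $k$, holomorphic in $\zeta\in\PP$, with $\overline{\Delta_\zeta}=\Delta_{\sigma\zeta}$ and with the following property. At each point of $N$, the bundle $\cN=T_\CC N/\Delta$ over $\PP$ is a sum of line bundles of positive degree, and $T_\CC N\to H^0(\PP,\cN)$ is bijective. The real parts of the spaces $H^1(\PP,\cN^*)$ form a vector bundle $Q\to N$ of rank $2n-k$.

\begin{maintheorem}\label{thm:B}
For every web of type $k$, the total space of $Q$ carries an untwisted generalized hypercomplex structure of pure type $k$, canonical up to an exact $B$-field.

Conversely, a structure of pure type $k$ on $M^{4n}$ determines a foliation of dimension $2n-k$ with a transverse web of type $k$. The germ of the structure at any point is equivalent to the germ of $Q$ at the corresponding point of the zero section. Hence two germs are equivalent if and only if their webs are isomorphic.

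Pure type $k$ occurs exactly for $1\le k\le 2n$. Every such structure is locally T-dual to a hypercomplex structure invariant under a free action of $\RR^{2n-k}$.
\end{maintheorem}

We call this foliation \emph{canonical}. Germs of webs have a twistor description \cite{Bielawski,MP,Pantilie2}: they are the spaces of real sections of holomorphic submersions $Z\to\PP$, near a real section with normal bundle $\cN$. For $n=k=1$ a web is a Gauduchon--Tod coframe up to scale, and Theorem~\ref{thm:B} gives the local classification of \cite{Ren}.

A foliation is \emph{taut} if its leaves are minimal for some metric. This holds, for instance, when the leaves are the compact fibres of a submersion \cite{Rummler}. The real rational maps of degree two form a web of type one on a five-manifold (Example~\ref{ex:quadratic}). We call the associated eight-dimensional structure the \emph{quadratic model}.

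\begin{maintheorem}\label{thm:C}
Let $M^{4n}$ be a closed manifold with a generalized hypercomplex structure of pure type one and arbitrary twist.
\begin{enumerate}[label=(\roman*),nosep]
\item If $n\ge3$ and the canonical foliation is taut, the structure is flat.
\item If $n=2$ and the canonical foliation is taut, the structure is flat or is everywhere locally equivalent to the quadratic model.
\item For every $n$, and without tautness, $\pi_1(M)$ is infinite.
\end{enumerate}
The quadratic model is not flat. It is the local model of an untwisted structure on $S^3\times T^2\times N_C$, where $N_C$ is the mapping torus of any $C\in\operatorname{SL}(2,\mathbb Z)$ with $\operatorname{tr}C>2$.
\end{maintheorem}

\begin{remark}
The Berger family of \cite{Ren} therefore has no taut counterpart in dimension twelve or more. In dimension four, closed untwisted nonflat structures are automatically taut \cite{Ren}. Our eight-dimensional example is not taut, so this implication fails in higher dimensions. We do not know whether tautness can be dropped in (i), or whether the quadratic model occurs with taut foliation on a closed manifold. The pair $(I,\pi)$ in Theorem~\ref{thm:A} is not unique, and we solve the equivalence problem only for pure type.
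\end{remark}

\paragraph{Organization.}
Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}. The last two use only part (i) of Theorem~\ref{thm:A}.

\subsection*{Notation and conventions}
The pairing is $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$, and we use the Dorfman form of the bracket. A $B$-field acts by $X+\xi\mapsto X+\xi+\iota_XB$. A \emph{Lagrangian} is a maximal isotropic subspace, and \emph{invariant} means invariant under the quaternions.

A quaternionic vector space has the form $U_\CC=W\otimes\CC^2$, with $+\ii$ eigenspaces $U_\zeta=W\otimes\zeta$. These form a sum of copies of $\cO(-1)$. Conversely, such a decomposition with $\overline{U_\zeta}=U_{\sigma\zeta}$ defines a quaternionic structure.

Let $\Delta$ be a holomorphic subbundle of a trivial bundle $U_\CC\times\PP$ with $\overline{\Delta_\zeta}=\Delta_{\sigma\zeta}$. We write $\cA^j(\Delta)$ for the space of real elements of $H^0(\PP,\Lambda^j\Delta^*)$. Since $\Delta^*$ is globally generated, $H^1(\PP,\Lambda^j\Delta^*)=0$. For the eigenspaces of a quaternionic space $U$ we write $\cA^j(U)$. In that case restriction $\Lambda^jU^*\to\cA^j(U)$ is onto, being the projection to $\Lambda^jW^*\otimes S^j\CC^2$. Its kernel is denoted $\cI^j(U)$. Thus $\cA^1(U)=U^*$, and $\cI^2(U)$ is the space of invariant two-forms.

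\section{Proof of Theorem A}\label{sec:A}
The goal is a \emph{closed} two-form whose graph is invariant. We first solve this problem at a point. We then show that it has no formal obstruction and that its coefficients are analytic.

\begin{lemma}\label{lem:exact}
Let $U$ be a quaternionic vector space.
\begin{enumerate}[label=(\alph*),nosep]
\item For $0\ne\xi\in U^*$, the complex $(\cA^\bullet(U),\xi\wedge)$ is exact.
\item For $l\ge0$, every closed polynomial form in $S^lU^*\otimes\cI^3(U)$ is the exterior derivative of an element of $S^{l+1}U^*\otimes\cI^2(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\xi$ is real and $U_\zeta+\overline{U_\zeta}=U_\CC$, it vanishes on no $U_\zeta$. The Koszul complex $(\Lambda^\bullet U_\zeta^*,\xi\wedge)$ is therefore an exact complex of bundles on $\PP$. Its terms have no $H^1$, so it stays exact on global sections.

(b) Differentiation along $U_\zeta$ makes $S^{s-\bullet}U_\CC^*\otimes\Lambda^\bullet U_\zeta^*$ a resolution of $S^s(\ann U_\zeta)$, again by bundles without $H^1$. So the $j$th cohomology of $S^{s-\bullet}U^*\otimes\cA^\bullet(U)$ is the real part of $H^j(\PP,S^s\ann U_\zeta)$. This vanishes for $j=2$.

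Write the given form as $db$ with $b\in S^{l+1}U^*\otimes\Lambda^2U^*$. The image of $b$ in $S^{l+1}U^*\otimes\cA^2(U)$ is closed, so it is the image of $dc$ for some $c\in S^{l+2}U^*\otimes U^*$. Then $b-dc$ is the required primitive.
\end{proof}

\begin{lemma}\label{lem:linear}
At a point $x$ of an even structure, the set $\mathcal X_x$ of two-forms with invariant graph is a nonempty analytic submanifold of $\Lambda^2T_x^*M$. Each $B\in\mathcal X_x$ makes $T_xM$ quaternionic through its graph, and $T_B\mathcal X_x=\cI^2(T_xM)$.
\end{lemma}

\begin{proof}
Gram--Schmidt over the quaternions splits $E=T_xM\oplus T_x^*M$ into orthogonal invariant subspaces $E_\pm\cong\mathbb H^n$, on which the pairing is positive and negative definite. The invariant Lagrangians are the graphs of the quaternionic anti-isometries $g:E_+\to E_-$. If $D$ is the graph of $g$, the graph of $-g$ is an invariant complement. The Lagrangians transverse to this complement are the graphs of two-forms $s$ on $D$, and such a graph is invariant exactly when $s\in\cI^2(D)$. This proves everything except that $\mathcal X_x$ is nonempty.

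Choose an invariant Lagrangian $D$ for which $K=D\cap T_x^*M$ has least dimension, and let $s\in\cI^2(D)$. Let $K_t\subset D$ be the projection of the intersection of the graph of $ts$ with $T_x^*M$. By minimality, $K_t\to K$ as $t\to0$. Isotropy of $T_x^*M$ gives $s(K_t,K)=0$ for $t\ne0$. Hence every invariant two-form vanishes on $K$.

Suppose $v,w\in K$ are independent. The invariant part of $v\wedge w$ is
\[
 \tfrac14\Bigl(v\wedge w+\sum_{i=1}^3\cJ_iv\wedge\cJ_iw\Bigr).
\]
It is nonzero if $w\notin\mathbb Hv$. If $w\in\mathbb Hv$, we may assume $w=\cJ_1v$ after rotating the triple, and it equals $\frac12(v\wedge\cJ_1v-\cJ_2v\wedge\cJ_3v)\ne0$. So some invariant form is nonzero on $K$, a contradiction. Thus $\dim K\le1$.

The Lagrangians of $E_\CC$ have dimension $4n$. Two of them lie in the same connected family exactly when their intersection has even dimension. Now $D_\CC\cap L_\zeta$ has dimension $2n$, and $L_\zeta\cap T_\CC^*M$ has even dimension by hypothesis. Hence $\dim K$ is even, and $K=0$.
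\end{proof}

\begin{proposition}\label{prop:analytic}
Every generalized hypercomplex structure is locally equivalent to an untwisted real analytic one.
\end{proposition}

\begin{proof}
Remove the twist and take coordinates centred at the given point. Give $E=\RR^{4n}\oplus(\RR^{4n})^*$ the triple $\cJ^0=\cJ(0)$. Use the pairing to identify $E$ with $E^*$ and $\mathfrak{so}(E)$ with $\Lambda^2E^*$. By Gram--Schmidt the triples on $E$ form one $\operatorname O(E)$-orbit, and the isotropy algebra of $\cJ^0$ is $\cI^2(E)$. Identify $\cA^2(E)$ with a complement of it. Every nearby triple is then uniquely $\exp(u)\cJ^0\exp(-u)$ with $u\in\cA^2(E)$ small.

The operator $d=\sum dx^i\wedge\partial_i$ induces operators $d_j$ from $\cA^j(E)$-valued to $\cA^{j+1}(E)$-valued functions. They form an elliptic complex by Lemma~\ref{lem:exact}(a). Let $d_j^*$ be their adjoints for constant inner products.

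For a section $s=X+\xi$ and constant $a,b\in E$, the definition of the bracket gives $\langle[s,a],b\rangle=-ds(a,b)$. This has two consequences.

First, a function $u$ defines an integrable structure exactly when the three-form
\[
 (a,b,c)\longmapsto\langle[\exp(u)a,\exp(u)b],\exp(u)c\rangle
\]
lies in $\cI^3(E)$. This is an $\cA^3(E)$-valued equation $\mathcal E(u)=0$. It is linear in $\partial u$, its coefficients are analytic functions of $u$ alone, and its linearization at $u=0$ is $d_2$.

Second, let $s$ act on structures by pullback under $\mathrm{id}-X$, followed by the $B$-field $d\xi$. The linearization of this action at $\cJ^0$ is $s\mapsto d_1s$.

The structures $\cJ^t(y)=\cJ(ty)$ also solve $\mathcal E=0$, and they tend to $\cJ^0$ as $t\to0$. Let $u(t,s)$ represent the transform of $\cJ^t$ by $s$. Its value at $y$ is a smooth function of $(t,y,s(y),\partial s(y))$. Work on the unit ball, with $s\in C^{2,\alpha}$ vanishing on the boundary. Then
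\[
 \Psi(t,s)=d_1^*u(t,s)+d_0d_0^*s\in C^{0,\alpha}
\]
is a smooth map near $(0,0)$, with $\Psi(0,0)=0$. Its derivative in $s$ there is $d_1^*d_1+d_0d_0^*$. This operator has constant coefficients and is strongly elliptic, so its Dirichlet problem is uniquely solvable. The implicit function theorem gives a small solution of $\Psi(t,s)=0$ for small $t>0$. It is smooth in the interior by elliptic regularity.

Applying $d_1$ gives $d_1d_1^*u=0$. The transformed structure is integrable, so
\[
 d_1d_1^*u+d_2^*\mathcal E(u)=0 .
\]
This is a determined analytic system. Its symbol is close to that of $d_1d_1^*+d_2^*d_2$, so it is elliptic, and its smooth solution $u$ is analytic \cite{Morrey}. Undoing the dilation proves the claim for $\cJ$.
\end{proof}

We use the Cartan--K\"ahler theorem in Goldschmidt's form \cite[Theorem~9.1]{Goldschmidt}. Let $\mathcal R_1\subset J^1\mathcal X$ be an analytic fibred submanifold with prolongations $\mathcal R_l\subset J^l\mathcal X$. Suppose that the symbols of all $\mathcal R_l$ have constant rank and that all projections $\mathcal R_{l+1}\to\mathcal R_l$ are onto. Then each point of $\mathcal R_1$ is the jet of a local analytic solution.

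\begin{proposition}\label{prop:closedB}
An even untwisted analytic structure admits, near each point, a closed two-form with invariant graph.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, the sets $\mathcal X_x$ form an analytic fibred submanifold $\mathcal X\subset\Lambda^2T^*M$. A local section $B$ makes $TM$ quaternionic. The eigenbundles of the graph of $B$ lie in the involutive isotropic bundles $L_\zeta$. On that graph $\langle[\cdot,\cdot],\cdot\rangle$ is a constant multiple of $dB$. Therefore
\begin{equation}\label{eq:dB}
 dB\in\cI^3(TM)\qquad\text{for every section $B$ of }\mathcal X .
\end{equation}

The map $j^1B\mapsto dB$ is affine on the fibres of $J^1\mathcal X\to\mathcal X$. Its linear part $T^*M\otimes\cI^2\to\cI^3$ is onto, by Lemma~\ref{lem:exact}(b) with $l=0$. So the equation $dB=0$ defines an analytic affine subbundle $\mathcal R_1$ over $\mathcal X$. The prolongation $\mathcal R_l$ consists of the $l$-jets at $x$ of sections with $dB=O(|y-x|^l)$. Its symbol is the kernel of $d$ on $S^lT_x^*M\otimes\cI^2$. This has constant rank, because all quaternionic spaces of one dimension are isomorphic.

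Let $B$ represent a point of $\mathcal R_l$, and let $\gamma$ be the Taylor term of degree $l$ of $dB$. By \eqref{eq:dB}, $\gamma\in S^lT_x^*M\otimes\cI^3(T_xM)$, and $\gamma$ is closed because $dB$ is. Lemma~\ref{lem:exact}(b) gives $\gamma=db$ with $b\in S^{l+1}T_x^*M\otimes\cI^2(T_xM)$. Since $\cI^2(T_xM)=T_{B(x)}\mathcal X_x$, there is a section $B'$ of $\mathcal X$ with $B'=B-b+O(|y-x|^{l+2})$. It has the same $l$-jet as $B$, and $dB'=O(|y-x|^{l+1})$. So $\mathcal R_{l+1}\to\mathcal R_l$ is onto, and Goldschmidt's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) is Proposition~\ref{prop:analytic}. In the even case, apply the negative of the closed form from Proposition~\ref{prop:closedB} as a $B$-field. Then $TM$ is invariant; put $I_a=\cJ_a|_{TM}$. The eigenbundles $T_\zeta=L_\zeta\cap T_\CC M$ are involutive, so this triple is hypercomplex.

The Lagrangian complements of $TM$ are the spaces $e^\pi(T^*M)$. They form an affine space on which the unit quaternions act affinely. The barycentre of the orbit of $T^*M$ is an invariant complement, depending smoothly on the point. For the corresponding $\pi$, the operator $e^{-\pi}\cJ_ae^\pi$ preserves $TM$ and $T^*M$. This gives \eqref{eq:normal}.

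For any hypercomplex structure and any $\pi$, formula \eqref{eq:normal} defines an orthogonal quaternionic triple with eigenbundles
\[
 L_\zeta=T_\zeta\oplus\{\xi+\pi^\sharp\xi:\xi\in\ann T_\zeta\}.
\]
This bundle depends only on the image $\beta_\zeta$ of $\pi$ in $\Lambda^2(T_\CC M/T_\zeta)$, which is the $(2,0)$-part of $\pi$ for $I_{\sigma\zeta}$. It is involutive exactly when $\beta_\zeta$ is holomorphic and Poisson \cite{Gualtieri}. Its intersection with $T_\CC^*M$ is $\ker\beta_\zeta$, which has even dimension. This proves (ii). Types add under products, which gives (iii).
\end{proof}

\section{Proof of Theorem B}\label{sec:B}
Let $N$ carry a web of type $k$. Counting dimensions in $T_\CC N=H^0(\cN)$ gives $\deg\cN=2n$. The bundle $\Delta$ has no cohomology, so $\Delta\cong\cO(-1)^{2n}$. The spaces $\cA^j(\Delta)$ form vector bundles $\cA_N^j$, and $d$ denotes exterior differentiation along $\Delta_\zeta$ for each fixed $\zeta$. The sequence $0\to\cN^*\to T_\CC^*N\to\Delta^*\to0$ gives
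\[
 0\longrightarrow T^*N\longrightarrow\cA_N^1\longrightarrow Q\longrightarrow0 .
\]

Let $p:M^{4n}\to N$ be a submersion. Put $V=\ker dp$, $\wD_\zeta=dp^{-1}(\Delta_\zeta)$ and $\cA_M^j=\cA^j(\wD)$. A splitting of $TM$ gives $\wD\cong V_\CC\oplus\Delta$, so $\cA_M^1/T^*M=p^*Q$. Call a section $\varepsilon$ of $\cA_M^2$ \emph{nondegenerate} if
\[
 V\longrightarrow p^*Q,\qquad X\longmapsto[\iota_X\varepsilon],
\]
is an isomorphism.

\begin{lemma}\label{lem:epsilon}
If $\varepsilon$ is closed and nondegenerate, the bundles
\begin{equation}\label{eq:L}
 L_\zeta=\{X+\xi:X\in\wD_\zeta,\ \xi|_{\wD_\zeta}=\iota_X\varepsilon_\zeta\}
\end{equation}
define an untwisted structure of pure type $k$. Locally, every untwisted structure of pure type $k$ has this form, and $k\ge1$. The foliation $V$ and the web are intrinsic. A $B$-field adds its restriction to $\varepsilon$.
\end{lemma}

\begin{proof}
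Every Lagrangian subbundle whose projection $\wD_\zeta$ to $T_\CC M$ has constant rank has the form \eqref{eq:L}. It is involutive exactly when $\wD_\zeta$ is involutive and $d\varepsilon_\zeta=0$ \cite{Gualtieri}. At each point of $M$ there is an exact sequence over $\PP$,
\begin{equation}\label{eq:seq}
 0\longrightarrow\cN^*\longrightarrow L\longrightarrow\wD\longrightarrow0,
 \qquad \cN=T_\CC M/\wD .
\end{equation}
In particular $\deg L=-2\deg\cN$.

Start with a structure of pure type $k$, so that $L\cong\cO(-1)^{4n}$. By \eqref{eq:seq}, $\cN$ has degree $2n$, all its summands are positive, and $H^1(\wD)=0$. Hence $k\ge1$, and $T_\CC M\to H^0(\cN)$ is onto. Its kernel is $H^0(\wD)=\bigcap_\zeta\wD_\zeta$, which has dimension $4n-(2n+k)$. This kernel is real and involutive; call it $V_\CC$. Each $\wD_\zeta$ is involutive and contains $V_\CC$, so it descends to the local leaf spaces. There the family is a web. Only the projections of the $L_\zeta$ were used, so $V$ and the web do not depend on $B$-fields.

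The elements of $H^0(L)$ are the $X+\xi$ with $X\in V_\CC$ and $\xi|_{\wD}=\iota_X\varepsilon$. Thus $\varepsilon$ is nondegenerate exactly when $H^0(L)=0$. This holds for $L\cong\cO(-1)^{4n}$.

Conversely, let $\varepsilon$ be nondegenerate. Then $L$ has rank $4n$, degree $-4n$ and no sections, so $L\cong\cO(-1)^{4n}$. Put $E=T_xM\oplus T_x^*M$. As $L$ is Lagrangian, $E_\CC/L\cong L^*$. The map $E_\CC\to H^0(L^*)$ has kernel $H^0(L)=0$, and both spaces have dimension $8n$. It identifies $E_\CC$ with $W\otimes\CC^2$ and $L_\zeta$ with $W\otimes\zeta$. Reality of $\varepsilon$ gives $\overline{L_\zeta}=L_{\sigma\zeta}$. So we obtain a quaternionic triple, which is orthogonal because its eigenspaces are isotropic.
\end{proof}

The next statement includes the case $V=0$.

\begin{proposition}\label{prop:poincare}
Suppose that the web and $p$ are analytic. Every closed analytic section $\varepsilon$ of $\cA_M^2$ is, near a given point $x$, of the form $d\vartheta$, where $\vartheta$ is an analytic section of $\cA_M^1$ with $\vartheta(x)=0$.
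\end{proposition}

\begin{proof}
Complexify near $x$, and cover $\PP$ by the discs $|\zeta|<2$ and $|\zeta|>1/2$. Over a neighbourhood of each closed disc, $\wD_x$ has a holomorphic complement. The Frobenius theorem with parameters then gives, for each disc, coordinates $(v_\pm,w_\pm)$ centred at $x$. They depend holomorphically on $\zeta$, and the leaves of $\wD_\zeta$ are the level sets of $w_\pm$.

Radial integration in $v_\pm$ gives leafwise primitives $\vartheta_\pm$ of $\varepsilon$ that vanish at $x$. Over the annulus, $\vartheta_+-\vartheta_-=df$, where $f=0$ on $\{v_+=0\}$. The full differential of $f$ vanishes at $x$ for every $\zeta$. Split the Laurent series in $\zeta$ as $f=f_+-f_-$, with $f_\pm$ holomorphic over the two discs. Then
\[
 \vartheta=\vartheta_+-df_+=\vartheta_--df_-
\]
is defined for all $\zeta$, is a primitive of $\varepsilon$, and vanishes at $x$. Restrict it to the real points and take its real part.
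\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a splitting $Q\to\cA_N^1$. On the total space of $Q$ it defines a tautological section $\vartheta_Q$ of $\cA^1_Q$. In a local frame with images $a_i$ and fibre coordinates $t_i$,
\[
 \vartheta_Q=\sum t_ia_i,\qquad
 \varepsilon_Q:=d\vartheta_Q=\sum(dt_i\wedge a_i+t_i\,da_i).
\]
As $\iota_{\partial/\partial t_i}\varepsilon_Q=a_i$, this closed section is nondegenerate, and Lemma~\ref{lem:epsilon} applies. Another splitting changes $\vartheta_Q$ by a real one-form, hence the structure by an exact $B$-field. In particular an isomorphism of webs induces an equivalence of these models.

Now take a structure of pure type $k$ near a point $x$. By Proposition~\ref{prop:analytic} we may assume it untwisted and analytic. Write it as in \eqref{eq:L}, with $\varepsilon=d\vartheta$ and $\vartheta(x)=0$. Define
\[
 \Phi:M\longrightarrow Q,\qquad \Phi(y)=[\vartheta(y)]\in Q_{p(y)} .
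\]
For a vertical field $X$ we have $\iota_X\varepsilon=\mathcal L_X\vartheta-d(\vartheta(X))$. The function $\vartheta(X)$ is holomorphic on $\PP$, hence independent of $\zeta$. So the vertical derivative of $\Phi$ is $X\mapsto[\iota_X\varepsilon]$, and $\Phi$ is a local diffeomorphism over $N$. It sends $x$ to the zero section. By construction $\Phi^*\vartheta_Q-\vartheta$ is a real one-form. Hence $\Phi$ and an exact $B$-field form an equivalence. Since the web is intrinsic, this proves the classification of germs.

To realize a given $k$ with $1\le k\le2n$, take the constant web on the space of real sections of $\cN$, where
\[
 \cN=\cO(1)^{k-1}\oplus\cO(2n-k+1)\quad(k\text{ odd}),\qquad
 \cN=\cO(1)^{k-2}\oplus\cO(n+1-k/2)^2\quad(k\text{ even}).
\]
Odd degrees occur in pairs, so these bundles have real structures covering $\sigma$.

Finally, apply Proposition~\ref{prop:poincare} on $N$ to $da_i$. Subtracting the primitive makes $a_i$ closed without changing its value at the base point. So we may assume $\varepsilon_Q=\sum dt_i\wedge a_i$ locally. On $N\times\RR^{2n-k}$, with coordinates $t_i^*$ on the second factor, put
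\[
 \Delta'_\zeta=\Bigl\{X+\sum a_i(X)\,\partial/\partial t_i^*:X\in\Delta_\zeta\Bigr\}.
\]
These bundles are involutive because $da_i=0$. Restriction identifies each cotangent space with $\cA^1(\Delta')\cong\cA_N^1$. So the $\Delta'_\zeta$ are the eigenbundles of a translation-invariant hypercomplex structure. The exchange $\partial/\partial t_i^*\mapsto-dt_i$, $dt_i^*\mapsto-\partial/\partial t_i$ carries $\Delta'_\zeta\oplus\ann\Delta'_\zeta$ to \eqref{eq:L}. This exchange is the local T-duality map of \cite{CG}.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}
We attach to a web of type one a tensor $\kappa$ that measures its failure to be flat, and derive a Bochner formula for $\kappa$. The sign of the quartic term in this formula is decided by a rank inequality. Throughout, $m=2n\ge4$ and $r=m-2$.

\subsection{The structure equations}
Let $P_j$ be the $\operatorname{SL}(2,\CC)$-module of polynomials of degree at most $j$. Give it the Hermitian product for which the $\binom ji^{1/2}y^i$ are orthonormal, and put $(\tau u)(y)=y^j\,\overline{u(-1/\bar y)}$. Then $\tau$ is multiplicative, and every orthonormal basis satisfies
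\begin{equation}\label{eq:kernel}
 \sum_ie_i(y)\,(\tau e_i)(y')=(y'-y)^j .
\end{equation}
For even $j$, $\tau$ is a real structure. In that case $\sum_u$ and $\sum_f$ denote sums over real orthonormal bases of $P_m$ and $P_r$.

A web of type one has $\cN\cong\cO(m)$. Locally it is given by a coframe $\eta$ with values in the real part of $P_m$, with $\Delta_\zeta=\ker\eta(\zeta)$. The coframe is unique up to $\eta\mapsto\lambda\eta$, with $\lambda$ a nowhere-zero real function. We regard $u\in P_m$ as the vector field with $\eta(u)=u$. Set
\[
 \cD_{y\zeta}=\frac m{y-\zeta}-\partial_y .
\]
This operator is $\operatorname{SL}(2,\CC)$-equivariant, since $(y-\zeta)\cD_{y\zeta}u$ is the polar of $u$ with respect to $\zeta$. If $u=(y-\zeta)w$, then $\cD_{y\zeta}u=(m-1)w-(y-\zeta)w'\in P_r$. The map $w\otimes\zeta\mapsto(u,\cD_{y\zeta}u)$ is the Clebsch--Gordan isomorphism $P_{m-1}\otimes P_1\cong P_m\oplus P_r$. It respects the real structures, because $\tau\cD_{y0}u=-\partial_y\tau u$ when $u(0)=0$.

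Involutivity gives a section $\alpha$ of $\cA_N^1$ with $\iota_ud\eta(\zeta)=\alpha_\zeta(u)\eta(\zeta)$ for $u\in\Delta_\zeta$. By the above decomposition, there are a unique real one-form $\theta$ and a unique real $P_r^*$-valued function $\kappa$ with
\begin{equation}\label{eq:alpha}
 \alpha_\zeta(u)=\theta(u)-\kappa(\cD_{y\zeta}u),\qquad u(\zeta)=0 .
\end{equation}
Here $\kappa$ acts in the variable $y$. Rescaling $\eta$ by $\lambda$ replaces $(\theta,\kappa)$ by $(\theta+d\log|\lambda|,\kappa/\lambda)$.

A quantity $s$ has \emph{weight} $w$ if it is multiplied by $\lambda^w$ under positive rescalings. Then $D_us=u(s)-w\theta(u)s$ has weight $w-1$. We put $\square s=\sum_uD_uD_us$.

\begin{proposition}\label{prop:structure}
Let the web be analytic. Define
\begin{align*}
 \mathcal T_\kappa(u,v)(\zeta)&=\kappa\bigl(v(\zeta)\cD_{y\zeta}u(y)-u(\zeta)\cD_{y\zeta}v(y)\bigr),\\
 R(u,f)(\zeta,y)&=f(\zeta)\cD_{y\zeta}u(y)+f(y)\cD_{\zeta y}u(\zeta),
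 \qquad q(u,f)=\tfrac12(\kappa\otimes\kappa)R(u,f),
\end{align*}
for $u,v\in P_m$ and $f\in P_r$. There is a $P_{m+r}^*$-valued function $\psi$ such that
\begin{align}
 d\eta(u,v)&=\theta(u)v-\theta(v)u-\mathcal T_\kappa(u,v),\label{eq:deta}\\
 (D_u\kappa)(f)&=\psi(uf)+q(u,f),\label{eq:Dkappa}\\
 \square\kappa&=-m(m-2)|\kappa|^2\kappa .\label{eq:box}
\end{align}
The two terms on the right of \eqref{eq:Dkappa} are real and orthogonal.
\end{proposition}

\begin{proof}
In the definitions of $\mathcal T_\kappa$ and $R$, the poles on the diagonal cancel and so do the terms of degree $m-1$. Hence $\kappa$ is applied to elements of $P_r$. The identities are covariant under rescaling, so we may take $\eta$ analytic.

Let $w_\pm$ be the first integrals from the proof of Proposition~\ref{prop:poincare}. With $d$ taken at fixed $\zeta$, write
\[
 dw_+=e^{\varphi_+}\eta(\zeta),\qquad dw_-=e^{\varphi_-}\zeta^{-m}\eta(\zeta),
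\]
where $\varphi_\pm$ are holomorphic over the two discs. Over the annulus, $g=\varphi_+-\varphi_-$ is a function of $(\zeta,w_+)$. Put $g_j=m^{-1}e^{j\varphi_+}\partial_{w_+}^jg$, which has weight $-j$. Then
\[
 d\varphi_+(u)-d\varphi_-(u)=m\,g_1(\zeta)u(\zeta).
\]
Let $\oint$ denote $(2\pi\ii)^{-1}$ times the integral over a circle in the annulus, and set
\[
 A_u(\zeta)=\oint_{|y|>|\zeta|}g_1(y)\,\cD_{y\zeta}u(y)\,dy .
\]
By Cauchy's formula, $d\varphi_+(u)-A_u(\zeta)$ is independent of $\zeta$. Since $d\eta=-d\varphi_+\wedge\eta$, comparison with \eqref{eq:alpha} gives
\begin{equation}\label{eq:contour}
 d\varphi_+(u)=A_u-\theta(u),\qquad \kappa(f)=\oint g_1f .
\end{equation}
This proves \eqref{eq:deta}. Differentiating the definition of $g_j$ gives
\begin{equation}\label{eq:Dg}
 D_ug_j=j\,g_jA_u+g_{j+1}u(\zeta).
\end{equation}

Consequently
\[
 (D_u\kappa)(f)=\oint g_2uf+\oint\!\!\oint_{|y|>|\zeta|}g_1(\zeta)g_1(y)\,f(\zeta)\cD_{y\zeta}u(y)\,dy\,d\zeta .
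\]
Interchanging the two circles changes the double integral by a residue, which is a multiple of $\oint g_1^2uf$. We may therefore symmetrize the integrand in $(\zeta,y)$ at the cost of a linear function of $uf$. This gives \eqref{eq:Dkappa}. The term $\psi(uf)$ is supported on the summand $P_{m+r}$ of $P_m\otimes P_r$. The equivariant map $R:P_m\otimes P_r\to P_r\otimes P_r$ kills that summand. So the two terms are orthogonal projections of the real tensor $D\kappa$.

For \eqref{eq:box}, direct differentiation gives
\[
 \cD_{y\zeta}(y-\zeta)^m=0,\qquad \cD_{y\zeta}\partial_\zeta(y-\zeta)^m=-m(y-\zeta)^r,
\]
and
\begin{equation}\label{eq:DD}
 \cD_{y\zeta}\cD_{y'\zeta'}(y-y')^m
 =m(y-y')^r\,\frac{(m-1)(y-\zeta')(\zeta-y')+(\zeta-\zeta')(y-y')}{(y-\zeta)(y'-\zeta')} .
\end{equation}
For $\zeta'=\zeta$ the right side of \eqref{eq:DD} is $-m(m-1)(y-y')^r$. By \eqref{eq:kernel}, $(\kappa\otimes\kappa)(y-y')^r=|\kappa|^2$. With all factors evaluated at the same $\zeta$, we obtain
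\[
\begin{gathered}
 \sum_uu^2=\sum_uuu'=\sum_uuA_u=0,\qquad
 \sum_uu'A_u=-m\,\kappa\bigl((y-\zeta)^r\bigr),\\
 \sum_uA_u^2=-m(m-1)|\kappa|^2 .
\end{gathered}
\]
Using \eqref{eq:Dg} under the integral sign,
\[
 \sum_uD_uA_u=-\oint g_1(y)\sum_uA_u(y)u'(y)\,dy=m|\kappa|^2 .
\]
Now apply \eqref{eq:Dg} twice. The terms containing $g_2$ and $g_3$ vanish, and
\[
 \square g_1=g_1\sum_u(A_u^2+D_uA_u)=-m(m-2)|\kappa|^2g_1 .
\]
Integrating against $f$ gives \eqref{eq:box}.
\end{proof}

If $\kappa\equiv0$, then $d\eta=\theta\wedge\eta$. This forces $d\theta=0$, so a local rescaling makes $\eta$ closed. The web is then constant, and by Theorem~\ref{thm:B} the structure is flat. Conversely, a constant web has $\kappa=0$.

\subsection{The Bochner inequality}
The sign in \eqref{eq:box} is unfavourable. It is outweighed by the part $q$ of $D\kappa$ that $\kappa$ itself prescribes.

\begin{lemma}\label{lem:quartic}
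For every real $\kappa\in P_r^*$, we have $|q|^2\ge\bigl(m(m-2)+n(n-2)\bigr)|\kappa|^4$.
\end{lemma}

\begin{proof}
Write $y_{ij}=y_i-y_j$, $X=y_{13}y_{24}$ and $Y=y_{14}y_{23}$, so that $X-Y=y_{12}y_{34}$. By \eqref{eq:kernel} and \eqref{eq:DD},
\[
 \sum_{u,f}f(y_1)\cD_{y_2y_1}u(y_2)\cdot f(y_3)\cD_{y_4y_3}u(y_4)
 =\frac{mX^r\bigl((m-1)Y+X\bigr)}{X-Y}.
\]
Each of the transpositions $y_1\leftrightarrow y_2$ and $y_3\leftrightarrow y_4$ exchanges $X$ and $Y$. Summing the four resulting terms gives
\[
 \sum_{u,f}R(u,f)(y_1,y_2)\,R(u,f)(y_3,y_4)
 =2m\Bigl(X^r+Y^r+m\sum_{j=1}^{r-1}X^jY^{r-j}\Bigr).
\]
Put $J_j=\kappa^{\otimes4}(X^jY^{r-j})$. Then $J_0=J_r=|\kappa|^4$, and
\begin{equation}\label{eq:qnorm}
 |q|^2=\frac m2\Bigl(2|\kappa|^4+m\sum_{j=1}^{r-1}J_j\Bigr).
\end{equation}

Choose orthonormal bases $e_a$ of $P_j$ and $e'_b$ of $P_{r-j}$, and form the matrix $G_{ab}=\kappa(e_ae'_b)$. Reality of $\kappa$ gives $\overline{G_{ab}}=\kappa(\tau e_a\,\tau e'_b)$. So \eqref{eq:kernel} yields
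\[
 \operatorname{tr}(GG^*)=|\kappa|^2,\qquad \operatorname{tr}\bigl((GG^*)^2\bigr)=J_j .
\]
The matrix $GG^*$ is positive semidefinite, of rank at most $\min(j,r-j)+1\le n$. By Cauchy--Schwarz, $J_j\ge|\kappa|^4/n$ for every $j$, and $J_1\ge|\kappa|^4/2$. As $m=2n$, this gives
\[
 m\sum_{j=1}^{r-1}J_j\ge\bigl(n+2(r-2)\bigr)|\kappa|^4 .
\]
Substitution in \eqref{eq:qnorm} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:integral}
Let a closed connected manifold carry a taut foliation with a transverse web of type one and codimension $m+1$, which is analytic in suitable local coordinates. Then either $\kappa\equiv0$, or $n=2$ and $\kappa$ has no zeros. In the second case, a coframe normalized by $|\kappa|=1$ satisfies
\begin{equation}\label{eq:rigid}
 d\eta=-\mathcal T_\kappa,\qquad u(\kappa)=q(u,\cdot\,).
\end{equation}
This includes the foliation by points of a closed manifold with a web.
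\end{proposition}

\begin{proof}
Pass to a finite cover on which the foliation is oriented and transversely oriented. As $m+1$ is odd, the local coframes may then be chosen to differ by positive factors.

The function $F=|\kappa|^{m-1}$ has weight $1-m$ and is of class $C^2$. Write $|\psi|$ for the norm of the first term in \eqref{eq:Dkappa}. Proposition~\ref{prop:structure} and Lemma~\ref{lem:quartic} give
\[
 \tfrac12\square|\kappa|^2=|\psi|^2+|q|^2-m(m-2)|\kappa|^4\ge|\psi|^2+n(n-2)|\kappa|^4 .
\]
Hence, where $\kappa\ne0$,
\begin{equation}\label{eq:bochner}
 \square F\ge(m-1)|\kappa|^{m-3}\Bigl(|\psi|^2+(m-3)\bigl|D|\kappa|\bigr|^2+n(n-2)|\kappa|^4\Bigr).
\end{equation}
At the zeros of $\kappa$ we have $\square F=0$.

Let $\vol$ be the transverse volume form of $\eta$. The trace of $\mathcal T_\kappa(u,\cdot\,)$ is an invariant pairing between the inequivalent irreducible modules $P_m$ and $P_r^*$, so it vanishes. By \eqref{eq:deta}, $d(\iota_u\vol)=m\theta(u)\vol$. The form
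\[
 \beta=\sum_u(D_uF)\,\iota_u\vol
\]
has weight zero, so it is a global basic $m$-form. Since $D_uF$ has weight $-m$, we get $d\beta=(\square F)\vol$.

Let $\chi$ be the leafwise volume form of a metric with minimal leaves, extended by orthogonal projection. By Rummler's formula \cite{Rummler}, $d\chi$ vanishes whenever all but one of its arguments are tangent to the leaves. Hence $d\chi\wedge\beta=0$, and Stokes' theorem gives
\[
 \int\chi\wedge(\square F)\vol=0 .
\]
So the right side of \eqref{eq:bochner} vanishes identically. If $\kappa\not\equiv0$, then $n=2$, and $\psi=0$ and $D|\kappa|=0$ wherever $\kappa\ne0$. The last equation is a linear ODE for $|\kappa|$ along paths, so $\kappa$ has no zeros. In the normalization $|\kappa|=1$ it says $\theta=0$. Then \eqref{eq:deta} and \eqref{eq:Dkappa} become \eqref{eq:rigid}.
\end{proof}

\subsection{The quadratic model}
\begin{example}\label{ex:quadratic}
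Let $\mathscr R$ be the space of rational maps $z$ of degree two with $z(\sigma\zeta)=\overline{z(\zeta)}$. Such a map has two simple antipodal poles, so
\[
 z=c+\rho\,(h-h^{-1}),\qquad h=\ell_+/\ell_-,\qquad \ell_-=\tau\ell_+,
\]
with $c\in\RR$, $\rho>0$ and $\ell_+$ in the unit sphere $S^3\subset P_1$. Thus $\widehat{\mathscr R}=\RR\times\RR_{>0}\times S^3$ is a finite cover of $\mathscr R$.

Write $d\ell_+=\ii\gamma\ell_++\omega\ell_-$, where $(\gamma,\operatorname{Re}\omega,\operatorname{Im}\omega)$ is a coframe of $S^3$. Then $dh=\omega+2\ii\gamma h+\bar\omega h^2$, and
\begin{equation}\label{eq:dz}
 dz=\rho\bar\omega h^2+(d\rho+2\ii\rho\gamma)h+(dc+\rho\omega+\rho\bar\omega)
   +(2\ii\rho\gamma-d\rho)h^{-1}+\rho\omega h^{-2}.
\end{equation}
So $\eta=(\ell_+\ell_-)^2dz$ is a real $P_4$-valued coframe with involutive kernels. It defines a web of type one on $\widehat{\mathscr R}$, which descends to $\mathscr R$.

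Put $z'=\ii\rho(h+h^{-1})$, and define, by restriction to $\Delta_\zeta$,
\[
 a_1+\ii a_2=d\log\ell_+=\ii\gamma+\omega h^{-1},\qquad
 a_1-\ii a_2=d\log\ell_-=-\ii\gamma-\bar\omega h,\qquad a_3=dz' .
\]
These have no poles. Indeed, \eqref{eq:dz} shows that on $\Delta$ the form $\omega h^{-1}$ is regular at $h=0$ and $\bar\omega h$ is regular at $h=\infty$. Also
\[
 dz'=\ii\bigl(dc+2d(\rho h)\bigr)=\ii\bigl(2d(\rho h^{-1})-dc\bigr)\qquad\text{on }\Delta .
\]
Hence the $a_i$ are closed sections of $\cA^1$.

They project to a frame of $Q$. To see this, suppose that at some point
\[
 c_+\,d\log\ell_++c_-\,d\log\ell_-+c_3\,dz'-\xi=b\,dz,
\]
with $\xi$ a covector independent of $\zeta$ and $b$ a rational function of $h$. The left side has poles of order at most two at $0$ and $\infty$, and no others. By \eqref{eq:dz}, $b$ is constant. The coefficients of $h^2$ and $h^{-2}$ give $b=\ii c_3=-\ii c_3$, so $b=c_3=0$. The simple poles then give $c_\pm=0$.

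Since $\alpha=d\log(\ell_+\ell_-)^2=4a_1$ is nonzero in $Q$, the tensor $\kappa$ has no zeros. The quadratic model is therefore not flat. By Lemma~\ref{lem:epsilon} it is given by $\varepsilon=\sum_{i=1}^3dt_i\wedge a_i$ on $\widehat{\mathscr R}\times\RR^3$. The web and $\varepsilon$ are invariant under translations of $c,t_1,t_2,t_3$ and under
\[
 (c,\rho,t_3)\longmapsto(\mu c,\mu\rho,\mu^{-1}t_3),\qquad\mu>0 .
\]
Let $\mu>1$ be an eigenvalue of $C$. Choose a lattice in the $(c,t_3)$-plane on which this map acts as $C$, and any lattice in the $(t_1,t_2)$-plane. The quotient by these lattices and this map is $S^3\times T^2\times N_C$, and the untwisted structure descends to it. On the quotient, the transverse volume form $d(\rho^{-1}dc\wedge\vol_{S^3})$ has a basic primitive. By the Stokes argument of Proposition~\ref{prop:integral}, its canonical foliation is not taut.
\end{example}

\begin{lemma}\label{lem:model}
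Let $n=2$. The web $\mathscr R$ satisfies \eqref{eq:rigid}, and every solution of \eqref{eq:rigid} with $|\kappa|=1$ is locally isomorphic to it.
\end{lemma}

\begin{proof}
The group $\operatorname{PSL}(2,\RR)$ acts on $\mathscr R$ by composition on the target, preserving the web. The critical value $c+2\ii\rho$ defines a proper equivariant map from $\mathscr R$ to the upper half-plane. So a torsion-free cocompact Fuchsian group acts freely and properly on $\mathscr R$, with closed quotient. Proposition~\ref{prop:integral}, applied to that quotient, gives \eqref{eq:rigid}.

The action of $\operatorname{SU}(2)$ on $\zeta$ also preserves $\mathscr R$, and it rotates $\kappa$ through all real unit vectors of $P_2^*$. Now take any solution of \eqref{eq:rigid}, and use the exponential coordinates of its frame at a point. Along rays, \eqref{eq:rigid} gives a closed system of ordinary differential equations for $\kappa$ and the coefficients of $\eta$. So the germ is determined by the value of $\kappa$ at that point, and this value also occurs on $\mathscr R$.
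\end{proof}

For (iii) we use two results on foliations of closed manifolds. The first is Rigal's theorem \cite{Rigal}, as recalled in \cite[Section~3.1]{Ren}. It concerns a foliation of codimension at least two on an oriented manifold, with a transverse coframe defined up to a common positive factor. Such a foliation is Riemannian, or else the coframe can locally be rescaled to a closed one. The second is Ghys's theorem \cite{Ghys} that a Riemannian foliation of a simply connected manifold is taut.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:analytic}, the transverse web is locally analytic. If the canonical foliation is taut, Proposition~\ref{prop:integral} applies. When $\kappa\equiv0$ the structure is flat. Otherwise $n=2$, and Lemma~\ref{lem:model} and Theorem~\ref{thm:B} identify the structure locally with the quadratic model. This proves (i) and (ii). The final assertions were proved in Example~\ref{ex:quadratic}.

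For (iii), suppose that $\pi_1(M)$ is finite, and replace $M$ by its universal cover. If $n=1$, then $V$ is a line field. This is impossible, because a closed simply connected four-manifold has positive Euler characteristic. Let $n\ge2$. By the theorems of Rigal and Ghys, either $\kappa\equiv0$ or the foliation is taut. So either $\kappa\equiv0$, or $n=2$ and \eqref{eq:rigid} holds.

In the first case, the local closed coframes differ by constant factors. They patch to a global closed coframe, since $M$ is simply connected. Each of its components is then an exact one-form without zeros, which is impossible on a closed manifold.

In the second case, $M$ carries a global normalized transverse coframe $\eta$. Let $(\widehat\eta,\widehat\kappa)$ be the normalized data on $\widehat{\mathscr R}$. On the submanifold $\{\kappa=\widehat\kappa\}$ of $M\times\widehat{\mathscr R}$, the equations $\eta=\widehat\eta$ define a foliation. Its leaves are locally the graphs of the maps given by Lemma~\ref{lem:model}. The metric $|\widehat\eta|^2$ is complete, because $\operatorname{SU}(2)$ and the translations and dilations of $z$ act transitively by isometries. So paths in $M$ lift to the leaves, and each leaf covers $M$. We obtain a submersion $M\to\widehat{\mathscr R}$. The coordinate $c$ pulls back to a function on $M$ without critical points, which is again impossible.
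\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bailey} M.~Bailey, Local classification of generalized complex structures, \emph{J. Differential Geom.} 95 (2013), 1--37.
\bibitem{BG} M.~Bailey and M.~Gualtieri, Local analytic geometry of generalized complex structures, arXiv:1403.6909.
\bibitem{Bielawski} R.~Bielawski, Manifolds with an $SU(2)$-action on the tangent bundle, \emph{Trans. Amer. Math. Soc.} 358 (2006); arXiv:math/0309301.
\bibitem{CG} G.~R.~Cavalcanti and M.~Gualtieri, Generalized complex geometry and T-duality, in \emph{A celebration of the mathematical legacy of Raoul Bott}, Amer. Math. Soc., 2010, 341--365.
\bibitem{FG} A.~Fino and G.~Grantcharov, On the type of generalized hypercomplex structures, arXiv:2410.20422.
\bibitem{GT} P.~Gauduchon and K.~P.~Tod, Hyper-Hermitian metrics with symmetry, \emph{J. Geom. Phys.} 25 (1998), 291--304.
\bibitem{GZ} I.~M.~Gelfand and I.~Zakharevich, Webs, Veronese curves, and bihamiltonian systems, \emph{J. Funct. Anal.} 99 (1991), 150--178.
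\bibitem{Ghys} \'E.~Ghys, Feuilletages riemanniens sur les vari\'et\'es simplement connexes, \emph{Ann. Inst. Fourier} 34 (1984), no.~4, 203--223.
\bibitem{Goldschmidt} H.~Goldschmidt, Integrability criteria for systems of nonlinear partial differential equations, \emph{J. Differential Geom.} 1 (1967), 269--307.
\bibitem{Gualtieri} M.~Gualtieri, Generalized complex geometry, \emph{Ann. of Math.} 174 (2011), 75--123.
\bibitem{HS} W.~Hong and M.~Sti\'enon, From hypercomplex to holomorphic symplectic structures, arXiv:1302.2857.
\bibitem{Malgrange} B.~Malgrange, Sur l'int\'egrabilit\'e des structures presque-complexes, \emph{Symposia Mathematica} II, Academic Press, 1969, 289--296.
\bibitem{MP} S.~Marchiafava and R.~Pantilie, Twistor theory for co-CR quaternionic manifolds and related structures, arXiv:1106.5431.
\bibitem{Morrey} C.~B.~Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations.~I, \emph{Amer. J. Math.} 80 (1958), 198--218.
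\bibitem{Pantilie1} R.~Pantilie, Generalized quaternionic manifolds, arXiv:1109.6475.
\bibitem{Pantilie2} R.~Pantilie, On the twistor space of a (co-)CR quaternionic manifold, arXiv:1201.3870.
\bibitem{Ren} G.~Ren, Pure type-one generalized hypercomplex structures in dimension four, arXiv:2610.35557.
\bibitem{Rigal} M.-H.~Rigal, Rigidit\'e des feuilletages transversalement conform\'ement parall\'elisables, \emph{Tohoku Math. J.} 50 (1998), 407--418.
\bibitem{Rummler} H.~Rummler, Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts, \emph{Comment. Math. Helv.} 54 (1979), 224--239.
\bibitem{Salamon} S.~Salamon, Differential geometry of quaternionic manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 31--55.
\bibitem{Stienon} M.~Sti\'enon, Hypercomplex structures on Courant algebroids, arXiv:0902.1003.
\bibitem{Turiel} F.-J.~Turiel, On the local theory of Veronese webs, arXiv:1001.3098.
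\end{thebibliography}
\end{document}
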